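\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the tight guarantees for revenue-ordered assortments]
{Revenue-ordered assortments under a regular discrete choice model:
A short proof of the tight guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A revenue-ordered assortment consists of all products whose revenue reaches a
given threshold. Berbeglia and Joret proved three approximation guarantees for
the best such assortment under any regular discrete choice model, and showed
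that they are tight. We give a shorter proof of these results in their exact
form. Two sequences, one lying below the other, can be read off from any
instance, and a single estimate turns every non-increasing sequence between
them into a guarantee. The three known bounds are special cases. For tightness
it is then enough to describe one consumer for whom the two sequences coincide.

We also obtain the reductions of Berbeglia and Joret from envy-free pricing and
Stackelberg pricing by one common construction.
\end{abstract}

\maketitle

\section{Introduction}
A firm that sells substitutable products at fixed prices has to decide which of
them to put on display. A cheap product attracts consumers who would otherwise
leave, but it also diverts some who would have paid more. Finding the set with
the largest expected revenue is the \emph{assortment problem} of revenue
management.

The \emph{revenue-ordered assortments} strategy tries only the sets obtained by
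withdrawing all products below some price, and keeps the best one. It is optimal
under the multinomial logit model~\cite{TvR}, but not in general. Berbeglia and
Joret~\cite{BJ} determined how much it can lose when the choice model is only
assumed to be \emph{regular}, meaning that new products never make an existing
option more likely to be chosen. This paper simplifies their proof.

\subsection{Contributions}
Suppose that the products have revenues $r_1<\dots<r_k$. The main result
of~\cite{BJ} (Theorems~3.1--3.4 there) is that the optimum exceeds the revenue
of the strategy by a factor of at most
\begin{enumerate}[(A)]
\item $k$;
\item $1+\ln(r_k/r_1)$, and
\item $1+\ln\nu$,
\end{enumerate}
where $\nu$ measures how the sales of an optimal assortment are spread over the
prices, and that these bounds are tight. Both (B) and (C) have sharper forms,
given by finite sums. We prove all of this from the axioms, with two
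simplifications.

First, one estimate replaces three. In~\cite{BJ} the optimum is expanded
separately for each bound, with a summation by parts for (B). Here (B) and (C)
are the same inequality, evaluated at the two ends of a range of admissible
sequences, and (A) holds because each of its terms is at most~$1$. No sum has to
be rearranged.

Second, this view tells us what an extremal instance should be: one in which the
range shrinks to a single sequence. The example in~\cite{BJ} has $k(k+1)/2$
products, is checked against the axioms one at a time, and approaches the two
sums as a parameter tends to zero. Ours has $2k$ products, is regular for a
one-line reason, and attains both sums exactly, for any prescribed revenues. As
a by-product, the logarithmic bounds are best possible for each fixed value of
$r_k/r_1$ or~$\nu$.

One step is unchanged. Inequality~\eqref{eq:key} below, which is where
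regularity is used, is due to Berbeglia and Joret, and we include their short
argument for it.

\subsection{Related literature}
Logarithmic guarantees with weaker constants were obtained by Rusmevichientong
et al.~\cite{RSTT} for mixtures of logit models, and by Aouad et
al.~\cite{AFLS} for random utility models. The former paper also has a tight
guarantee that is linear in the number of products, so we claim no novelty for
the size of our example. The three computations of~\cite{BJ} go back to the work
of Cardinal et al.~\cite{CDFJLNW} on Stackelberg spanning trees.

The shortest later treatments that we know are the following two. Berbeglia,
Flores and Gallego~\cite[Section~3.1]{BFG} extend the guarantees to a stronger
benchmark. They prove (B) by summation by parts, leave (C) to a similar
argument, and rely on~\cite{BJ} for tightness. Gallego and
Berbeglia~\cite[Theorem~1]{GB} prove an analogue of (B) for personalised pricing
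by integrating over prices, and show that it is tight in that setting by means
of the equal-revenue distribution.

Our ingredients are classical. Sorting consumers by what they pay is the usual
way to analyse uniform pricing~\cite{AFMZ,GHKKKM}. Equal-revenue distributions
are standard in auction theory and underlie the examples in~\cite{CDFJLNW,GB}.
The use of cheap products to divert consumers with large budgets comes from the
example in~\cite{BJ}, where it is also remarked that regularity could be checked
through rankings. What we add is the intermediate sequence in the proof of
Theorem~\ref{thm:main}, and the instance that makes it unique.

\section{The assortment problem}
Let $\cC$ be a finite non-empty set of products, and let
$r:\cC\to\mathbb{R}_{>0}$ give their revenues. A \emph{discrete choice model}
assigns to each $S\subseteq\cC$ a probability distribution $\cP(\cdot,S)$ on
$S\cup\{0\}$, where $0$ stands for buying nothing. The model is \emph{regular}
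if
\[
\cP(x,S)\geq\cP(x,S')\qquad
\text{whenever } S\subseteq S'\subseteq\cC \text{ and } x\in S\cup\{0\}.
\]
These are exactly the assumptions of~\cite{BJ}. We write
$D(S)\coloneqq 1-\cP(0,S)$ for the probability of a sale.

\begin{definition}
The revenue of $S\subseteq\cC$ is $\rev(S)\coloneqq\sum_{x\in S}\cP(x,S)r(x)$.
The assortment problem asks for a set attaining $\OPT\coloneqq\max_S\rev(S)$.
\end{definition}

The guarantees need only one consequence of regularity: a group of products
sells best when it is offered in full and on its own (see also
\cite[Lemma~1]{BFG}).

\begin{lemma}\label{lem:group}
In a regular model, $\sum_{x\in S\cap T}\cP(x,S)\leq D(T)$ for all
$S,T\subseteq\cC$.
\end{lemma}
\begin{proof}
Regularity for the products in $S\cap T$ bounds the sum by $D(S\cap T)$, and
regularity for the option $0$ gives $D(S\cap T)\leq D(T)$.
\end{proof}

\section{Performance guarantees of revenue-ordered assortments}
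Let $r_1<\dots<r_k$ be the values of $r$, and let
$S_i\coloneqq\{x\in\cC: r(x)\geq r_i\}$. The strategy earns
$R\coloneqq\max_i\rev(S_i)$. Fix any optimal assortment $S^*$, and let
\[
N_i\coloneqq\sum_{x\in S^*\cap S_i}\cP(x,S^*)
\]
be the probability that a consumer who is offered $S^*$ pays at least $r_i$. Put
$r_0\coloneqq0$ and $N_{k+1}\coloneqq0$. If $N_1=0$ then $\OPT=0$ and every
assortment is optimal, so we assume that $N_1>0$. Let $\ell$ be the last index
with $N_\ell>0$, and set $\rho\coloneqq r_k/r_1$ and $\nu\coloneqq N_1/N_\ell$.

\begin{theorem}[{\cite[Theorems 3.1--3.3]{BJ}}]\label{thm:main}
In every regular model we have $R>0$ and
\begin{align}
\OPT/R&\leq k, \tag{A}\\
\OPT/R&\leq\sum_{i=1}^{k}\frac{r_i-r_{i-1}}{r_i}\leq 1+\ln\rho, \tag{B}\\
\OPT/R&\leq\sum_{i=1}^{\ell}\frac{N_i-N_{i+1}}{N_i}\leq 1+\ln\nu. \tag{C}
\end{align}
\end{theorem}
\begin{proof}
Each sale from $S_i$ brings at least $r_i$, so Lemma~\ref{lem:group} gives
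\begin{equation}\label{eq:key}
N_i\leq D(S_i)\leq R/r_i .
\end{equation}
In particular $R>0$. Take any sequence $w_1\geq\dots\geq w_k\geq w_{k+1}=0$ with
$N_i\leq w_i\leq R/r_i$ for $i\leq k$, and let $w_m$ be its last positive term.

Line up the consumers facing $S^*$ in decreasing order of payment: position $u$
pays $\pi(u)\coloneqq r_j$ if $N_{j+1}<u\leq N_j$, and $\pi(u)\coloneqq0$ if
$u>N_1$. A position in $(w_{i+1},w_i]$ lies beyond $N_{i+1}$, so it pays at most
$r_i\leq R/w_i$. Since $w_1\geq N_1$, we obtain
\begin{equation}\label{eq:master}
\frac{\OPT}{R}=\frac1R\int_0^{w_1}\pi(u)\,du
\leq\sum_{i=1}^{m}\frac{w_i-w_{i+1}}{w_i}
\leq 1+\ln\frac{w_1}{w_m}.
\end{equation}
The last step holds because the $m$-th term is $1$, while for $i<m$ the $i$-th
term is at most $\ln(w_i/w_{i+1})$, by $1-t\leq-\ln t$.

No term exceeds $1$, which gives (A). For $w_i=R/r_i$ we have $m=k$ and the sum
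is $1+\sum_{i<k}(r_{i+1}-r_i)/r_{i+1}$, so \eqref{eq:master} is (B). For
$w_i=N_i$, it is (C).
\end{proof}

We now make the two extreme choices of $w$ coincide.

\begin{theorem}[{cf.\ \cite[Theorem 3.4]{BJ}}]\label{thm:tight}
For any revenues $0<r_1<\dots<r_k$ there is a regular model, with an optimal
assortment $S^*$, for which $\OPT/R$ equals both the sum in {\rm(B)} and the sum
in {\rm(C)}. Moreover, the bounds $k$, $1+\ln\rho$ and $1+\ln\nu$ are best
possible for every value of $k$, $\rho$ and $\nu$, respectively.
\end{theorem}
\begin{proof}
Rescale so that $r_1=1$. The consumer has a random budget
$V\in\{r_1,\dots,r_k\}$ with $\Pr(V\geq r_i)=1/r_i$. There are two products
$a_i,b_i$ of revenue $r_i$. She accepts $a_i$ if $r_i\leq V$, and $b_i$ if
$r_i=V$. She buys the first product in the list $a_1,b_1,\dots,a_k,b_k$ that is
offered and that she accepts, if there is one. The model is regular because, for
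each value of $V$, her choice is unaffected by withdrawing products that she did
not choose.

Offered $S_i$, she buys $a_i$ if $V\geq r_i$ and nothing otherwise. Hence $R=1$.
Offered $S^*\coloneqq\{b_1,\dots,b_k\}$, she pays her whole budget, which she
never exceeds. Hence $S^*$ is optimal and $N_i=1/r_i=R/r_i$. The sums in (B) and
(C) thus come from the same sequence $w$, and their common value is
$\sum_i(N_i-N_{i+1})r_i=\OPT=\OPT/R$.

For $r_i=q^{i-1}$ with $q>1$, this value is $1+(k-1)(1-1/q)$, and
$\rho=\nu=q^{k-1}$. It tends to $k$ if $k$ is fixed and $q\to\infty$. It tends
to $1+\ln\rho=1+\ln\nu$ if $\rho>1$ is fixed, $q=\rho^{1/(k-1)}$ and
$k\to\infty$. For $\rho=\nu=1$, take $k=1$.
\end{proof}

Given $V$, this consumer follows a ranking: the products she accepts in list
order, then $0$, then the other products. So, as in~\cite{BJ}, the bounds are
tight even for random utility models.

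\section{Applications}
The proof of the main result is complete. Berbeglia and Joret apply it to uniform
pricing through separate reductions from three pricing
problems~\cite[Sections~4.5 and~4.6]{BJ}. We show here that their construction
needs to be carried out only once.

A \emph{pricing problem} has a finite set $I$ of items. Under prices
$p:I\to(0,\infty]$, item $e$ sells $d_e(p)\geq0$ units, and at most $M$ units
are sold in total. An item priced $\infty$ does not sell, and the revenue is the
sum of $p(e)d_e(p)$ over the other items. Given a finite non-empty set $\Pi$ of
positive prices, consider the following conditions, in which $p'\leq p$
pointwise:
\begin{enumerate}[(i)]
\item $d_e(p')\leq d_e(p)$ whenever $p'(e)=p(e)$;
\item $\sum_e d_e(p')\geq\sum_e d_e(p)$;
\item rounding all prices up to $\Pi\cup\{\infty\}$ never lowers the revenue.
\end{enumerate}
The first two are the substitution conditions of~\cite[Proposition~1]{GB}, in
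the case of uniform pricing.

\begin{theorem}\label{thm:pricing}
If a pricing problem satisfies {\rm(i)--(iii)}, then some assortment problem
under a regular model has the same optimum, and its revenue-ordered assortments
earn exactly the revenues of the uniform prices in $\Pi$.
\end{theorem}
\begin{proof}
Let $\cC\coloneqq I\times\Pi$ and $r(e,c)\coloneqq Mc$. For $S\subseteq\cC$ let
$p_S(e)\coloneqq\min\{c:(e,c)\in S\}$, with $\min\emptyset=\infty$. Let
$\cP((e,c),S)$ be $d_e(p_S)/M$ if $c=p_S(e)$, and $0$ otherwise.

If $S\subseteq S'$ then $p_{S'}\leq p_S$, so (ii) gives regularity for the
option $0$. If $(e,c)\in S$ has positive probability in $S'$, then
$c=p_{S'}(e)\leq p_S(e)\leq c$, so (i) gives regularity for $(e,c)$.

By construction, $\rev(S)$ is the revenue of $p_S$. Every map
$I\to\Pi\cup\{\infty\}$ is of the form $p_S$, so the optima agree by (iii).
Finally, the revenue-ordered assortment with threshold $Mc$ gives every item the
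price $c$.
\end{proof}

In the problems below nothing sells above $\max\Pi$, so $\infty$ may be replaced
by any finite price larger than that.

\subsection{Envy-free pricing}
Each of $M$ consumers has a valuation for each item, and can afford the items
priced at most at their valuations. In $UDP_{rank}$ she buys the first affordable
item in her own fixed ranking. In $UDP_{min}$ her positive valuations are all
equal and she buys the cheapest affordable item. Ties do not affect the revenue,
so we break them in a fixed order. Let $\Pi$ be the set of positive valuations.

Lowering the prices of items other than $e$ can only add to the affordable items
that a consumer prefers to $e$, which gives (i). A consumer who could afford some
item still can after prices drop, which gives (ii). Rounding up leaves every
affordable set unchanged, so nobody pays less, which gives (iii).

\subsection{Stackelberg pricing}
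The elements of a matroid are red or blue. The red ones contain a base and have
fixed positive costs, which form the set $\Pi$. The blue ones are the items, and
$M=|I|$. A consumer buys a base of minimum weight by the greedy algorithm: she
scans the elements by increasing weight, blue before red at equal weight, and
takes each element that is not spanned by its predecessors. Spanning trees are
the graphic case. The number of blue elements of a given price that she takes is
the increase in rank across their block of the scan. Hence the remaining ties do
not affect the revenue~\cite{CDFJLNW}, and we break them in a fixed order.

When prices drop, an element whose weight is unchanged can only gain
predecessors, so it is bought only if it was bought before. For blue elements
this is (i). For red elements it gives (ii), since all bases have the same size.
After rounding up, the old scanning order is still a valid one. It yields the
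same base at prices that are no lower, which gives (iii).

\section{Final remarks}
Inequality~\eqref{eq:master} holds for every non-increasing sequence between
$N_i$ and $R/r_i$, and we used only the two extremes. Two other choices are worth
recording.

The choice $w_i=D(S_i)$ is admissible by~\eqref{eq:key} and regularity. If
$D(S_k)>0$, it gives $\OPT/R\leq1+\ln(D(S_1)/D(S_k))$, which can be evaluated
without knowing $S^*$. Bounds of this kind appear in~\cite{AFLS,CDFJLNW}.

Alternatively, take $w_i=\min\{N_1,R/r_i\}$ for $i\leq\ell$ and $w_i=0$ for
$i>\ell$. Since $r_1N_1\leq R\leq\OPT\leq r_\ell N_1$, we have $w_1=N_1$ and
$w_\ell=R/r_\ell$, and therefore
\[
\OPT/R\leq 1+\ln(r_\ell N_1/R).
\]
As $R\geq r_1N_1$ and $R\geq r_\ell N_\ell$, this single bound implies both
$1+\ln\rho$ and $1+\ln\nu$.

\end{document}
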